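\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\wt{\widetilde}
\def\bbp{\mathbb P}
\def\calo{\mathcal O}
\def\cale{\mathcal E}

\begin{document}

\title[The genus of hyperelliptic Albanese fibrations]{A short proof of the quadratic bound on the genus of hyperelliptic Albanese fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of general type with $q(S)=1$ and $K_S^2>4\chi(\calo_S)$, whose Albanese fibration is hyperelliptic of genus $g$.
Ling and L\"u proved that $g\leq \frac{25}{4}\chi(\calo_S)^2+\frac{19}{2}\chi(\calo_S)+2$.
We give a short proof, which uses no singularity indices and no case distinctions.
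With one further observation, the argument also halves the leading coefficient and gives $g\leq 11$ when $p_g(S)=q(S)=1$.
\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are complex and projective.
Let $S$ be a minimal surface of general type whose Albanese image is a curve $B$.
The Albanese map is then a fibration
$$f:\,S\longrightarrow B,$$
with $g(B)=q(S)$, and its general fiber has genus $g\geq 2$.
\begin{question}
How large can $g$ be in terms of $\chi(\calo_S)$?
\end{question}
A linear bound is available in each of the following situations.
\begin{enumerate}
\item If $q(S)\geq 2$, then $g\leq\chi(\calo_S)+1$, because $\deg f_*\omega_{S/B}\geq 0$.
\item If $q(S)=1$ and $K_S^2<4\chi(\calo_S)$, then the slope inequality \cite{CH88,Xiao87} gives $g\leq 4\chi(\calo_S)$.
\item If $q(S)=1$ and $K_S^2=4\chi(\calo_S)$, then $g\leq\max\{6,\,3\chi(\calo_S)+1\}$ by Ling and L\"u \cite{LL2}. For hyperelliptic $f$, Ishida \cite{Ish05} had obtained $g\leq 2\chi(\calo_S)+2$.
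\end{enumerate}
In the remaining range $g$ can grow quadratically, even when $f$ is hyperelliptic \cite[Example 5.1]{LL}.
Our main purpose is to give a simpler proof of the corresponding upper bound.

\begin{theorem}[{Ling--L\"u \cite[Theorem 1.2]{LL}}]\label{thm-main}
Let $S$ be a minimal surface of general type with $q(S)=1$ and $K_S^2>4\chi(\calo_S)$.
If its Albanese fibration is hyperelliptic of genus $g$, then
$$g\leq \frac{25}{4}\chi(\calo_S)^2+\frac{19}{2}\chi(\calo_S)+2.$$
\end{theorem}

The proof in \cite{LL}, the only earlier one we know, rests on Xiao's theory \cite{Xiao91}.
The branch curve of the hyperelliptic involution is put in a normal form, its singularities are sorted into types, and the invariants of $f$ are expressed through the resulting singularity indices.
This yields a bound on $g$ involving an auxiliary integer $n$, which must then be bounded from above and optimized over.

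We do not examine the singularities of the branch curve at all.
We descend $K_S$ to a $\mathbb Q$-divisor $N$ on the quotient surface, and contract only $(-1)$-curves of $N$-degree at most $(g-1)/2$.
If $a$ is the largest of these degrees and $K$ is the canonical divisor of the quotient, then $n$ appears in $N\cdot(N+2aK)$ with a nonnegative coefficient.
So $n\geq1$ is all that we need to know about it, and completing a square ends the proof.
Apart from elementary surface theory, we use only the formulas for a smooth double cover and, as in \cite{LL}, the Miyaoka--Yau inequality.

\begin{remark}
The ingredients have classical origins.
The double cover method is that of Horikawa \cite{Hor77} and Xiao \cite{Xiao91}, and our $n$ is the analogue of the integer used in \cite{Xiao91,LL}.
The divisor $2N$ is a standard tool for surfaces with an involution, cf. \cite{CCM07}.
Lemma \ref{lem-contract} is a version, for $N$, of the familiar reduction of multiplicities by elementary transformations, cf. \cite{Har69,Xiao91}.
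Comparing all multiplicities with the largest one goes back to Noether's inequality for Cremona transformations.
Rito and Mart\'i S\'anchez \cite[\S\,5]{RS} use such a comparison to bound the genus of rational hyperelliptic pencils when $K_S^2<4\chi(\calo_S)-6$.
\end{remark}

For $p_g(S)=q(S)=1$, Ling and L\"u show by a separate analysis that $g\leq 10$ unless $(K_S^2,g)=(8,11)$ or $(8,14)$ \cite[Theorem 1.4]{LL}.
A closer look at the case $n=1$ recovers this, and improves both of their theorems.

\begin{theorem}\label{thm-sharper}
Let $S$ be a minimal surface of general type with $q(S)=1$, whose Albanese fibration is hyperelliptic of genus $g$.
\begin{enumerate}
\item If $K_S^2>4\chi(\calo_S)$, then $g\leq\frac{25}{8}\chi(\calo_S)^2+\frac{29}{4}\chi(\calo_S)+3$.
\item If $p_g(S)=1$, then $g\leq 11$, and $g=11$ forces $K_S^2=8$.
\end{enumerate}
\end{theorem}
For odd $g\geq 25$ and $\chi(\calo_S)\geq4$, the bound in (1) is proved in \cite[\S\,3]{LL}.

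\vspace{2ex}
Section \ref{sec-prelim} introduces the divisor $N$ and computes its intersection numbers.
Theorem \ref{thm-main} is proved in Section \ref{sec-bound}.
Section \ref{sec-sharper}, which is not needed for Theorem \ref{thm-main}, contains the proof of Theorem \ref{thm-sharper}.

\section{Preliminaries}\label{sec-prelim}
We set up the notation in \S\,\ref{sec-fib}, with \cite{BHPV} as our general reference.
In \S\,\ref{sec-hyp} we compute two intersection numbers, first on the quotient by the hyperelliptic involution and then on a $\bbp^1$-bundle.
Numerical equivalence is denoted by $\equiv$.

\subsection{Fibered surfaces}\label{sec-fib}
Let $f:\,S\to B$ be a fibration of genus $g\geq2$ from a smooth surface onto a smooth curve of genus $b$. We write
$$K_f=K_{S/B}=K_S-f^*K_B,\qquad \chi_f=\chi(\calo_S)-(g-1)(b-1).$$
We assume that $f$ is \emph{relatively minimal}, that is, no fiber contains a $(-1)$-curve.
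Equivalently, $K_f$ has nonnegative degree on every component of every fiber.

\subsection{Intersection numbers of a hyperelliptic fibration}\label{sec-hyp}
Assume moreover that the general fiber of $f$ is hyperelliptic.
By the uniqueness of the relatively minimal model, the hyperelliptic involution extends to an involution of $S$ over $B$.
Let $\mu:\,\wt S\to S$ be the blow-up of its $t\geq0$ isolated fixed points, and let $A$ be the sum of the exceptional curves.
The quotient map is a double cover $\pi:\,\wt S\to W$ of a smooth surface, and the general fiber $\Gamma$ of $W\to B$ is $\bbp^1$.
Write $\pi_*\calo_{\wt S}=\calo_W\oplus\calo_W(-L)$.
The branch curve belongs to $|2L|$, so $L\cdot\Gamma=g+1$.

Since $A$ is fixed pointwise, its image $C$ satisfies $\pi^*C=2A$.
Thus $C$ is a sum of $t$ disjoint $(-2)$-curves lying in fibers. Put
$$K=K_{W/B},\qquad N=K+L-\tfrac12C .$$

\begin{lemma}\label{lem-N}
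We have $\pi^*N\equiv\mu^*K_f$. In particular, $N$ has nonnegative degree on every curve in a fiber of $W\to B$. Moreover,
$$N\cdot\Gamma=g-1,\qquad N^2=\tfrac12K_f^2,$$
and $K\cdot N$ is an integer not exceeding $\frac12K_f^2-2\chi_f$.
\end{lemma}
\begin{proof}
The formulas for a smooth double cover \cite[\S\,V.22]{BHPV} are
$$K_{\wt S}\equiv\pi^*(K_W+L),\qquad \chi(\calo_{\wt S})=2\chi(\calo_W)+\tfrac12L\cdot(K_W+L).$$
As $\chi(\calo_W)=1-b$ and $K_W\equiv K+(2b-2)\Gamma$, they read
$$\mu^*K_f+A\equiv\pi^*(K+L),\qquad 2\chi_f=L\cdot(K+L).$$
Hence $\pi^*N\equiv\mu^*K_f$ and $2N^2=K_f^2$. Also $N\cdot\Gamma=-2+(g+1)$.
Finally $K\cdot C=0$ by adjunction, so $K\cdot N$ equals the integer
\[K\cdot(K+L)=(K+L)^2-2\chi_f=\tfrac12(K_f^2-t)-2\chi_f.\qedhere\]
\end{proof}

\begin{lemma}\label{lem-contract}
There is a morphism $\psi:\,W\to P$ onto a $\bbp^1$-bundle over $B$, composed of $r\geq0$ contractions of $(-1)$-curves in fibers, such that the total transforms $\cale_1,\dots,\cale_r$ on $W$ of these curves satisfy
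$$0\leq a_i:=N\cdot\cale_i\leq\frac{g-1}{2}.$$
\end{lemma}
\begin{proof}
Let $\varphi:\,W\to W'$ be the composite of the contractions made so far, starting with the identity.
Suppose that $W'$ has a reducible fiber $Z_1+\dots+Z_m$, where each component is repeated according to its multiplicity.
Then $Z_j^2<0$, so by adjunction $K_{W'}\cdot Z_j\geq-1$, with equality only for a $(-1)$-curve.
These numbers add up to $-2$.
Hence two of the terms, say $Z_1$ and $Z_2$, are $(-1)$-curves (possibly the same curve).

By Lemma \ref{lem-N}, the numbers $N\cdot\varphi^*Z_j$ are nonnegative and add up to $g-1$.
So one of the first two is at most $(g-1)/2$, and we contract the corresponding curve.
After finitely many steps all fibers are irreducible, and the surface is then a $\bbp^1$-bundle.
\end{proof}

Put $N_P=\psi_*N$ and $n=-K_{P/B}\cdot N_P$, and denote a fiber of $P$ again by $\Gamma$.

\begin{lemma}\label{lem-formulas}
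The number $n$ is an integer, and
\begin{equation}\label{eqn-formulas}
N^2=n(g-1)-\sum a_i^2,\qquad K\cdot N=-n+\sum a_i.
\end{equation}
\end{lemma}
\begin{proof}
The divisor $N_P$ differs from an integral divisor by $\frac12\psi_*C$, and $\psi_*C$ is a sum of fibers.
Since $K_{P/B}\cdot\Gamma=-2$, it follows that $n$ is an integer.

The classes $K_{P/B}$ and $\Gamma$ form a basis of $\mathrm{Num}(P)\otimes\mathbb Q$, and both have square zero.
Therefore
\begin{equation}\label{eqn-NP}
N_P\equiv-\frac{g-1}{2}K_{P/B}+\frac n2\,\Gamma,\qquad N_P^2=n(g-1).
\end{equation}
Now \eqref{eqn-formulas} follows from $N=\psi^*N_P-\sum a_i\cale_i$, $K\equiv\psi^*K_{P/B}+\sum\cale_i$ and $\cale_i\cdot\cale_j=-\delta_{ij}$.
\end{proof}

\section{The quadratic upper bound}\label{sec-bound}
Theorem \ref{thm-main} is a consequence of the following statement, in which the base is arbitrary and $f$ need not be an Albanese map.

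\begin{theorem}\label{thm-relative}
Let $f:\,S\to B$ be a relatively minimal hyperelliptic fibration of genus $g\geq2$ with $K_f^2>0$, and put $d=\lfloor K_f^2/2\rfloor-2\chi_f$. Then
$$g\leq 2\chi_f+(d+1)(d+2).$$
\end{theorem}

We begin with the deduction of Theorem \ref{thm-main}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $\chi=\chi(\calo_S)$.
The Albanese fibration is relatively minimal and its base is elliptic, so $K_f^2=K_S^2>0$ and $\chi_f=\chi$.
The hypothesis $K_S^2>4\chi$ and the Miyaoka--Yau inequality $K_S^2\leq9\chi$ for surfaces of general type \cite[\S\,VII.4]{BHPV} give $0\leq d\leq\frac52\chi$. Hence
\[g\leq2\chi+\Big(\frac52\chi+1\Big)\Big(\frac52\chi+2\Big)=\frac{25}{4}\chi^2+\frac{19}{2}\chi+2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-relative}]
Since $N^2>0$, the first formula in \eqref{eqn-formulas} shows that the integer $n$ is at least $1$.
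Let $a$ be the largest of the $a_i$, with $a=0$ if $r=0$. By \eqref{eqn-formulas},
\begin{equation}\label{eqn-key}
N^2+2a\,K\cdot N=n(g-1-2a)+\sum a_i(2a-a_i).
\end{equation}
By Lemma \ref{lem-contract}, the factor $g-1-2a$ and all terms of the sum are nonnegative, and the term with $a_i=a$ equals $a^2$.
Since $K\cdot N\leq d$ by Lemma \ref{lem-N}, we obtain
$$N^2+2ad\geq (g-1-2a)+a^2.$$
That is,
$$g-1\leq N^2+2a(d+1)-a^2\leq N^2+(d+1)^2.$$
As $g$ and $d$ are integers, we may replace $N^2$ by $\lfloor N^2\rfloor=2\chi_f+d$. This is the stated bound.
\end{proof}

\begin{remark}
(1) Over any base, Noether's formula gives $K_f^2\leq12\chi_f$, so $d\leq4\chi_f$.
For $K_f^2>4\chi_f$ we thus recover the bound $g\leq16\chi_f^2+14\chi_f+2$, stated in \cite[Theorem 3.1]{LL} for $g(B)\geq2$.

(2) For the Albanese fibration of a minimal surface of general type with $p_g=q=1$ we have $-2\leq d\leq2$.
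So Theorem \ref{thm-relative} already contains the bound $g\leq14$ of \cite[Theorem 1.4]{LL}.
\end{remark}

\section{A sharper bound, and surfaces with $p_g=q=1$}\label{sec-sharper}
This section is devoted to Theorem \ref{thm-sharper}.
Let $S$ be as in that theorem, write $\chi=\chi(\calo_S)$, and keep the notation above for its Albanese fibration.
Now $B$ is elliptic and $K_f\equiv K_S$ is nef, so $N$ and $N_P$ are nef.
The Miyaoka--Yau inequality gives $N^2\leq\frac92\chi$ and $d\leq\frac52\chi$.

\begin{lemma}\label{lem-n=1}
If $n=1$, then $\sum a_i\leq d+1$. If in addition $g>d+2$, then $a\leq2$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eqn-formulas} and $K\cdot N\leq d$.
For the second we may assume $g\geq3$, since $2a\leq g-1$.

Suppose that some component of $C$ is not contracted by $\psi$.
It is then the strict transform of a fiber, so its class is $\Gamma-\sum_{i\in I}\cale_i$ for some set $I$ of indices.
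Its $N$-degree is zero by Lemma \ref{lem-N}.
This gives $g-1=\sum_{i\in I}a_i\leq d+1$, against the hypothesis.
Hence $\psi_*C=0$ and $N_P$ is integral.

Let $C_0$ be a section of $P$ of minimal self-intersection $-e$.
As $B$ is elliptic, we have $K_P\cdot C_0=e$ and $e\geq-1$ \cite[\S\,V.2]{Har77}.
By \eqref{eqn-NP}, the nonnegative integer $N_P\cdot C_0$ equals $\frac12\big(1-(g-1)e\big)$.
This forces $e=-1$.
The only ruled surface over $B$ with $e=-1$ is the symmetric square of $B$, ruled by the addition map \cite{Ati57}.

For $u\in B$, let $T_u$ be the push-forward of $B$ under $x\mapsto\{x,x+u\}$.
These curves cover $P$, and $T_u$ is disjoint from $T_v$ for $v\neq\pm u$.
Thus $T_u^2=0$ and $T_u\cdot\Gamma=4$, that is, $T_u\equiv-2K_P$.
Choose $T_u$ through the point $\psi(\cale_i)$.
Then $\psi^*T_u-\cale_i$ is effective, and so $a_i\leq N_P\cdot T_u=2n=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharper}]
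Put $\varepsilon=\sum a_i(2a-a_i)-a^2\geq0$. If $n\geq2$, then \eqref{eqn-key} gives
\begin{equation}\label{eqn-n>1}
2(g-1)+\varepsilon\leq N^2+2a(d+2)-a^2.
\end{equation}

(1) Here $0\leq d\leq\frac52\chi$.
If $n\geq2$, then \eqref{eqn-n>1} yields
$$2(g-1)\leq N^2+(d+2)^2\leq\frac92\chi+\Big(\frac52\chi+2\Big)^2,$$
which is the claim.
If $n=1$, then by Lemma \ref{lem-n=1} either $g\leq d+2$, or
$$g-1=N^2+\sum a_i^2\leq N^2+2(d+1).$$
In both cases $g\leq\frac{19}{2}\chi+3$, which implies the claim because $\chi\geq1$.

(2) Here $\chi=1$, so $N^2\leq\frac92$ and $d\leq2$. Suppose that $g\geq11$.
If $n=1$, then $\sum a_i\leq3$ and $a\leq2$ by Lemma \ref{lem-n=1}. Hence
$$\sum a_i^2\leq\min\{3a,\ a^2+(3-a)^2\}\leq5,$$
and $g-1\leq\frac92+5$, a contradiction.
So $n\geq2$, and \eqref{eqn-n>1} gives
$$2(g-1)+(a-4)^2+\varepsilon\leq N^2+16\leq20+\tfrac12.$$
It follows that $g=11$, $N^2\geq4$, $a>3$ and $\varepsilon\leq\frac12$.

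Since $2N$ is integral, every nonzero $a_i$ is at least $\frac12$, and then $a_i(2a-a_i)\geq a/2>\varepsilon$.
So exactly one $a_i$ is nonzero.
By \eqref{eqn-formulas}, $a=n+K\cdot N$ is an integer, and hence so is $N^2=10n-a^2$.
Thus $N^2=4$ and $K_S^2=8$.
\end{proof}

\begin{remark}
Lemma \ref{lem-n=1} is at odds with the examples of even genus $g=(k+1)^2$ in \cite[\S\,5]{LL} for $k\geq3$.
That construction requires a reduced curve $R\equiv-(g+1)K_P+\Gamma$ with a point of multiplicity $2k$ on the elliptic ruled surface with $e=-1$.
However, the curve $T_u$ through that point has smooth irreducible support, with $T_u^2=0$ and $R\cdot T_u=4$.
So the multiplicity is at most $5$.
The examples of odd genus quoted in the introduction use a different ruled surface and are not affected.
\end{remark}

\end{document}
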